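\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title{Finiteness properties of labeled braided Higman--Thompson groups via combing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Skipper and Wu that each of the labeled braided Higman--Thompson groups $bV_{d,r}(H)$, $bT_{d,r}(H)$ and $bF_{d,r}(H)$ is of type $F_n$ exactly when $H$ is. Complexes of arcs and disks on surfaces are not used. Their place is taken by a lexicographic order on labeled braids, built from Artin's combing, and by cancellation in a free group. One argument covers all three families.
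\end{abstract}

\maketitle

\section{Introduction}

Brin \cite{Bri07} and Dehornoy \cite{Deh06} obtained the group $bV$ from Thompson's group $V$ by using braids in place of permutations. Pure braids give the group $bF$ of \cite{BBCS08}, and braids with cyclic permutation give $bT$. Bux, Fluch, Marschler, Witzel and Zaremsky \cite{BFM+16} proved that $bV$ and $bF$ are of type $F_\infty$, and Witzel \cite{Wi19} did the same for $bT$. Aroca and Cumplido \cite{AC22} then introduced $d$-ary versions of $bV$ whose strands carry labels from a subgroup $H$ of the braid group $B_d$. They conjectured that finite presentability passes from $H$ to these groups.

A group is of \emph{type $F_n$} if it has a classifying space with finite $n$-skeleton, and of \emph{type $F_\infty$} if this holds for every $n$. Skipper and Wu \cite{SW23} settled the conjecture with the following theorem, of which we give a simpler proof.

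\begin{thm*}[\ref{thm:main}]
Let $d\geq 2$ and $r\geq 1$. Let $G$ be $bV_{d,r}(H)$ with $H\leq B_d$, or one of $bT_{d,r}(H)$ and $bF_{d,r}(H)$ with $H\leq PB_d$. For every $n\geq 1$, the group $G$ is of type $F_n$ if and only if $H$ is of type $F_n$.
\end{thm*}

In particular $G$ is of type $F_\infty$ when $H$ is trivial or cyclic. This covers the braided and the ribbon Higman--Thompson groups of \cite{SW23}.

Brown's method \cite{Bro87} reduces the ``if'' part to the high connectivity of certain descending links, and this is where the difficulty lies. In \cite{SW23}, which builds on \cite{BFM+16}, the links are shown to be complete joins over complexes of disks. These are compared with complexes of arcs, one for each of the three families. The arc complexes are then treated by an induction over surfaces, which combines Morse theory, hyperbolic geodesics, a lemma making maps simplexwise injective, and surgery on arcs. The results of \cite{Wi19} and the later generalization by Skipper and Zaremsky \cite{SZ21} also rest on arc or disk complexes.

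We use none of these steps. A descending link is a union of copies of one finite complex $M_m$, whose simplices are the sets of disjoint intervals of $d$ integers in $\{1,\dots,m\}$. There is one copy for each labeled braid. We well-order the labeled braids and attach the copies in that order, as in a shelling. The new point is Lemma~\ref{lem:key}: if a simplex of one copy has appeared earlier, then this is witnessed by a single label, or by a half or full twist of two bands of parallel strands. The same witness still works when we add to the simplex an interval that avoids two given integers. It follows by counting that each copy is attached along a highly connected subcomplex.

\begin{rem*}
The other ingredients are known. The poset we use is that of \cite{Bro87,BFM+16,SW23}, and the passage to elementary forests goes back to Stein \cite{Ste92}; see \cite{Th17,Wi19} for general versions. Zaremsky \cite{Za12} related the pure links to coset complexes of cabled subgroups, obtaining their connectivity from arc complexes. Combing is due to Artin \cite{Art47}, and cablings of a full twist appear as generators in \cite{CW08,BW19}. Lemma~\ref{lem:conic} is Barmak's. For the ``only if'' part we keep the quasi-retraction of \cite{SW23}, which was modeled on \cite{BZ22}, and observe that it needs no special generating set.
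\end{rem*}

\begin{rem*}
Our connectivity bound for the links grows logarithmically with the number of strands, while that of \cite{SW23} grows linearly. This makes no difference to the theorem above. We do not reprove the auxiliary results of \cite{SW23} about general surfaces.
\end{rem*}

\subsection*{Outline of paper}
Section~\ref{sec:tools} contains two general connectivity lemmas, and Section~\ref{sec:groups} recalls the groups. The theorem is proved in Section~\ref{sec:finiteness}, with the new argument in Section~\ref{sec:order}.

\subsection*{Notation and convention}
Diagrams are read from top to bottom, and in a product $xy$ the diagram $x$ is on top. The order complex of a poset $P$ is written $|P|$. Simplicial complexes include the empty simplex, and a complex is $(-1)$-connected when it has a vertex. The Artin generators of $B_m$ are $\beta_1,\dots,\beta_{m-1}$, and $PB_m$ is the pure braid group.

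\section{Connectivity tools}\label{sec:tools}

\subsection{Conic complexes}
Following \cite{Bar21}, call a simplicial complex $K$ \emph{$s$-conic} if for every set $W$ of at most $s$ vertices there is a vertex $v$ such that $\sigma\cup\{v\}\in K$ for all $\sigma\in K$ with $\sigma\subseteq W$. The next lemma and its proof are from \cite{Bar23}; see \cite{Kah09} for flag complexes.

\begin{lem}\label{lem:conic}
For $n\geq -1$, a finite $(2n+2)$-conic complex $K$ is $n$-connected.
\end{lem}

\begin{proof}
We use the nerve theorem \cite[Theorem 10.6]{Bjo95}: a finite complex is $n$-connected if it is covered by subcomplexes so that the nerve is $n$-connected and every non-empty intersection of $t$ of them is $(n-t+1)$-connected.

The case $n=-1$ is clear. For $n\geq 0$, cover $K$ by the closed stars of its vertices, which are contractible. Let $K'$ be the intersection of the stars of $v_1,\dots,v_t$, where $2\leq t\leq n+2$. Applying the hypothesis to the sets $W\cup\{v_1,\dots,v_t\}$ shows that $K'$ is $(2n+2-t)$-conic. Since $2n+2-t\geq 2(n-t+1)+2$, it is $(n-t+1)$-connected by induction. In particular any $n+2$ stars meet, so the nerve is $n$-connected.
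\end{proof}

\subsection{Well-ordered unions}

\begin{lem}\label{lem:union}
Let a simplicial complex $X$ be the union of $n$-connected subcomplexes $X_g$, indexed by a non-empty set with a well-order $\lhd$. If $X_g\cap\bigcup_{g'\lhd g}X_{g'}$ is $n$-connected for every $g$ other than the least, then $X$ is $n$-connected.
\end{lem}

\begin{proof}
A union of two $n$-connected complexes with $n$-connected intersection is $n$-connected, by the van Kampen, Mayer--Vietoris and Hurewicz theorems. An increasing union of $n$-connected complexes is $n$-connected, because spheres are compact. Now use transfinite induction.
\end{proof}

\section{Braided Higman--Thompson groups with labels}\label{sec:groups}

We recall the definitions from \cite{AC22,SW23}. Fix $d$, $r$, $H$ and $G$ as in the theorem. Let $\Gamma_m$ be $B_m$ in the case of $bV$, and $PB_m$ in the case of $bF$. In the case of $bT$, let it be the group of \emph{cyclic} braids, those whose permutation is a power of $(1\,2\,\cdots\,m)$. Put
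\[
L_m=H^m\rtimes\Gamma_m .
\]
An element of $L_m$ is a braid in $\Gamma_m$ with a label from $H$ on each strand, and labels multiply along strands. It is \emph{unlabeled} if all its labels are trivial.

A \emph{forest} is a non-empty finite sequence of finite planar rooted $d$-ary trees. A \emph{caret} is a vertex together with its $d$ children, and a forest is \emph{elementary} if each of its trees has at most one caret. We write $DE$ for the forest obtained by attaching the roots of $E$ to the leaves of $D$ in order.

A \emph{diagram} is a triple $(D,g,E)$, where $g\in L_m$ and $D,E$ are forests with $m$ leaves. We picture $D$ above $g$, and $E$ upside down below it. To \emph{expand} a diagram at a strand with label $h$, add a caret at both ends of the strand, and replace the strand by $d$ strands that form the braid $h$ in a thin tube around it and are all labeled $h$. Diagrams modulo expansion form a groupoid with objects the positive integers. Here $(D,g,E)$ goes from the number of roots of $D$ to the number of roots of $E$, and
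\[
(D,g,E)(E,g',E')=(D,gg',E').
\]

\begin{defn}
The group $G$ consists of the elements of this groupoid that go from $r$ to $r$.
\end{defn}

Writing $1$ for trivial forests and trivial braids, we identify a forest $E$ with $(E,1,1)$ and $g\in L_m$ with $(1,g,1)$. Thus $(D,g,E)=DgE^{-1}$.

Let $a\in L_k$ and let $E$ be a forest with $k$ roots. Expand $(1,a,1)$ until its upper forest is $E$, and call the result $(E,a^E,E')$. Then
\begin{equation}\label{eq:slide}
aE'=Ea^E,
\end{equation}
and $E'$ is $E$ with its trees permuted by $a$. We recover $a$ from $a^E$ by keeping one strand for each tree of $E$. In particular $a^E=1$ only if $a=1$.

\begin{lem}\label{lem:unique}
If $Dg=D'g'$ for forests $D,D'$ and $g,g'\in L_m$, then $D=D'$ and $g=g'$.
\end{lem}

\begin{proof}
Expansions at different strands commute, so the equivalent diagrams $(D,g,1)$ and $(D',g',1)$ have a common iterated expansion. Both are recovered from it by the same rule. For each tree of the lower forest, keep one of the strands ending on that tree, and collapse both the tree and the upper subtree from which those strands start.
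\end{proof}

\section{Finiteness properties of the labeled groups}\label{sec:finiteness}

\subsection{The poset}
Let $P$ be the set of cosets $[x]=xL_m$, where $m\geq 1$ and $x$ is an element of the groupoid going from $r$ to $m$. We call $m$ the \emph{height} of $[x]$. Declare $[x]\leq[xE]$ for every forest $E$ with $m$ roots, and write $[x]\prec[xE]$ if $E$ is elementary and non-trivial. By \eqref{eq:slide}, changing the representative $x$ only permutes the trees of $E$. So both relations can be tested on any representative, and $\leq$ is a partial order. By Lemma~\ref{lem:unique}, the map $E\mapsto[xE]$ is an isomorphism from the poset of forests with $m$ roots, ordered by inclusion, onto $P_{\geq[x]}$.

The group $G$ acts on $P$ by left multiplication. We have $[DgE^{-1}]\leq[D]$, and any two forests with $r$ roots are contained in a third. Hence $P$ is directed, and $|P|$ is contractible.

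Fix $v=[z]\in P$ of height $m$. Its \emph{descending link} is $|P_{<v}|$. Put $Q=\{u\in P\mid u\prec v\}$.

\begin{lem}\label{lem:elementary}
The descending link $|P_{<v}|$ is homotopy equivalent to $|Q|$.
\end{lem}

\begin{proof}
Let $u=[x]<v=[xE]$. Remove from $E$ the carets all of whose children are leaves of $E$, and call the result $E^\circ$. In a factorization $E=DD'$, the forest $D'$ is elementary exactly when $D$ contains $E^\circ$. So $\bar u=[xE^\circ]$ is the least element of $Q$ with $\bar u\geq u$. Thus $u\mapsto\bar u$ is an order-preserving retraction onto $Q$ with $u\leq\bar u$. Such a map is a homotopy equivalence \cite[1.3]{Qui78}.
\end{proof}

\subsection{The complex related to the descending links}
A \emph{block} is a set of $d$ consecutive integers in $\{1,\dots,m\}$. Let $M_m$ be the finite complex whose simplices are the sets of pairwise disjoint blocks. A simplex $\sigma$, possibly empty, divides $\{1,\dots,m\}$ into $k(\sigma)=m-(d-1)|\sigma|$ \emph{pieces}, namely its blocks and the remaining singletons. We number the pieces from left to right.

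Let $E_\sigma$ be the elementary forest with $m$ leaves that has one caret over each block of $\sigma$. For $a\in L_{k(\sigma)}$ we abbreviate $a^{E_\sigma}\in L_m$ to $a^\sigma$. So the strand of $a$ starting at position $i$ becomes the set of strands of $a^\sigma$ starting in the $i$th piece.

By definition, $[x]\prec v$ means that $xE_\sigma=zg$ for some $g\in L_m$ and some $\sigma\neq\emptyset$. So the elements of $Q$ are the cosets
\[
\langle g,\sigma\rangle=[zgE_\sigma^{-1}],\qquad g\in L_m,\quad \emptyset\neq\sigma\in M_m .
\]
The factorizations of $E_\sigma$ have the form $DE_\tau$, one for each $\tau\subseteq\sigma$. Hence the elements of $Q$ above or equal to $\langle g,\sigma\rangle$ are the $\langle g,\tau\rangle$ with $\emptyset\neq\tau\subseteq\sigma$. Moreover, $\langle g,\sigma\rangle=\langle g',\tau\rangle$ holds exactly when $aE_\tau=E_\sigma g^{-1}g'$ for some $a\in L_{k(\sigma)}$. By \eqref{eq:slide} and Lemma~\ref{lem:unique}, this equation says that
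\begin{equation}\label{eq:same}
g'=ga^\sigma,\quad\text{and $E_\tau$ is $E_\sigma$ with its trees permuted by $a$.}
\end{equation}
If $g'=g$, this forces $a=1$ and $\tau=\sigma$.

It follows that $Q_g=\{\langle g,\sigma\rangle\mid\emptyset\neq\sigma\in M_m\}$ is upward closed in $Q$, and that $|Q_g|$ is a copy of the barycentric subdivision of $M_m$. A chain of $Q$ lies in $Q_g$ as soon as its least element does, so
\[
|Q|=\bigcup_{g\in L_m}|Q_g| .
\]
Now let $\lhd$ be a well-order on $L_m$. For $g$ other than the least element, put
\[
N_g=\{\sigma\in M_m\mid ga^\sigma\lhd g\text{ for some }a\in L_{k(\sigma)}\}.
\]

\begin{lem}\label{lem:old}
The set $N_g$ is a subcomplex of $M_m$ containing the empty simplex. Its barycentric subdivision is isomorphic to $|Q_g|\cap\bigcup_{g'\lhd g}|Q_{g'}|$.
\end{lem}

\begin{proof}
For $\sigma=\emptyset$ take $a=g^{-1}g'$ with $g'\lhd g$. By \eqref{eq:same}, a non-empty $\sigma$ lies in $N_g$ exactly when $\langle g,\sigma\rangle\in Q_{g'}$ for some $g'\lhd g$. Both claims follow, since each $Q_{g'}$ is upward closed.
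\end{proof}

\subsection{Combing and the connectivity of the descending links}\label{sec:order}
We now choose the well-order. For a pure braid $b$, let $b|_j\in PB_j$ be obtained by deleting all but the first $j$ strands. The map $b\mapsto b|_j$ is a homomorphism. Let $U_j$ be the kernel of $PB_j\to PB_{j-1}$. By Artin's theorem (\cite{Art47}, \cite[Section 1.4]{Bir74}), $U_j$ is free on the elements
\[
A_{ij}=(\beta_{j-1}\cdots\beta_{i+1})\,\beta_i^2\,(\beta_{j-1}\cdots\beta_{i+1})^{-1},\qquad 1\leq i<j.
\]
It is therefore also free on the elements
\[
y_{i,j}=A_{ij}A_{i+1,j}\cdots A_{j-1,j}=(\beta_{j-1}\cdots\beta_i)(\beta_i\cdots\beta_{j-1}),\qquad 1\leq i<j .
\]
In $y_{i,j}$, strand $j$ travels once around the band formed by strands $i,\dots,j-1$. We always use this second basis. Well-order each $U_j$ so that shorter reduced words come before longer ones, and well-order $H$ in any way.

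Choose a representative of each coset of $PB_m$ in $\Gamma_m$. We give $g\in L_m$ the coordinates
\[
(\lambda_1,\dots,\lambda_m;\ w_1,\dots,w_m;\ u_2,\dots,u_m),
\]
defined as follows.
\begin{itemize}
\item $\lambda_l\in H$ is the label of the strand that starts at position $l$.
\item $w_l\in\{1,\dots,m\}$ is the starting position of the strand that ends at position $l$.
\item Write the braid underlying $g$ as $b_0b$, with $b_0$ a chosen representative and $b$ pure. Then $u_l=(b|_{l-1})^{-1}\,b|_l\in U_l$, where $PB_{l-1}\leq PB_l$ by adding a straight strand on the right.
\end{itemize}
The $w_l$ determine $b_0$, and $b=u_2\cdots u_m$ is the combed form of $b$. So the coordinates determine $g$. Let $\lhd$ be the lexicographic order of the coordinates. It is a well-order on $L_m$.

\begin{defn}
Let $e_i(h)$ be the trivial braid on $k$ strands, with label $h$ on strand $i$ and trivial labels elsewhere. For $1\leq i<j\leq k$, let $s_{ij}$ and $t_{ij}$ be the unlabeled braids obtained from $\beta_2$ and $\beta_2^2\in B_3$, respectively, by replacing the three strands with bands of $i-1$, $j-i$ and $k-j+1$ parallel strands. We call $e_i(h)$, $s_{ij}$ and $t_{ij}^{\pm1}$ \emph{basic}, and we call their one or two subscripts their \emph{indices}.
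\end{defn}

Thus $s_{ij}$ exchanges the bands $i,\dots,j-1$ and $j,\dots,k$. The braid $t_{ij}$ is pure, with $t_{ij}|_{j-1}=1$ and $t_{ij}|_j=y_{i,j}$.

\begin{lem}\label{lem:key}
If $\sigma\in N_g$, then $gc^\sigma\lhd g$ for some basic $c\in L_{k(\sigma)}$.
\end{lem}

\begin{proof}
Put $k=k(\sigma)$ and choose $a\in L_k$ with $ga^\sigma\lhd g$.

\smallskip\noindent\emph{Case 1: $a$ has a non-trivial label.}
Let $h_i$ be the label of the strand of $a$ starting at position $i$. Passing from $g$ to $ga^\sigma$ multiplies by $h_i$ the labels of the strands of $g$ that end in the $i$th piece. Let $\lambda_l$ be the first label that changes. It decreases, since $ga^\sigma\lhd g$. Suppose its strand in $g$ ends in the $i$th piece, and take $c=e_i(h_i)$. Multiplication by $c^\sigma$ changes $\lambda_l$ in the same way and changes no earlier label. So $gc^\sigma\lhd g$.

\smallskip\noindent\emph{Case 2: $a$ is unlabeled and not pure.}
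The pieces cut the word $w_1\cdots w_m$ into subwords $W_1,\dots,W_k$. Multiplication by $a^\sigma$ keeps the labels and permutes these subwords non-trivially. Let $i$ be the first place that receives a different subword, say $W_j$, so that $j>i$. The letters $w_l$ are distinct and $ga^\sigma\lhd g$, so $W_j$ begins with a smaller letter than $W_i$. Take $c=s_{ij}$. The word of $gc^\sigma$ begins with $W_1\cdots W_{i-1}W_j$, so $gc^\sigma\lhd g$.

It remains to see that $c\in L_k$. This is clear for $bV$, and the present case does not occur for $bF$. For $bT$, the permutation of $a$ has no fixed point, so $i=1$, and $s_{1j}$ is cyclic.

\smallskip\noindent\emph{Case 3: $a$ is unlabeled and pure.}
Since $a\neq1$, there is a $j\geq2$ with $a|_{j-1}=1$ and $a|_j\neq1$. Let $p_i$ denote the least element of the $i$th piece, and put $q=p_j$. For each $i<j$, replace strand $i$ by as many parallel strands as the $i$th piece has elements. This defines a homomorphism
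\[
\phi\colon U_j\to U_q,\qquad \phi(y_{i,j})=y_{p_i,q}.
\]
It sends distinct basis elements to distinct basis elements, so it sends reduced words to reduced words.

Let $c\in PB_k$ be any braid with $c|_{j-1}=1$. Then $(c^\sigma)|_{q-1}=1$ and $(c^\sigma)|_q=\phi(c|_j)$. Hence passing from $g$ to $gc^\sigma$ changes no coordinate before $u_q$, and replaces
\begin{equation}\label{eq:comb}
u_q\quad\text{by}\quad u_q\,\phi(c|_j).
\end{equation}
Apply this first to $c=a$. As $\phi(a|_j)\neq1$ and $ga^\sigma\lhd g$, the element $u_q\phi(a|_j)$ precedes $u_q$, so it is not longer than $u_q$. There must therefore be cancellation: the first letter $y_{p_i,q}^{\varepsilon}$ of $\phi(a|_j)$, where $i<j$ and $\varepsilon=\pm1$, is inverse to the last letter of $u_q$. Now take $c=t_{ij}^\varepsilon$. Then \eqref{eq:comb} deletes the last letter of $u_q$, so $gc^\sigma\lhd g$.
\end{proof}

\begin{prop}\label{prop:links}
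Let $n\geq0$ and $s=2n+2$. If $v\in P$ has height $m\geq d(sd+2^{s+1}+1)$, then $|P_{<v}|$ is $n$-connected.
\end{prop}

\begin{proof}
There are more than $sd+2^{s+1}$ pairwise disjoint blocks, so any set of at most $sd+2^{s+1}$ integers is avoided by some block. In particular $M_m$ is $s$-conic. We show that each $N_g$ is $s$-conic too.

For $\sigma\in N_g$, choose $c$ as in Lemma~\ref{lem:key}. For each index $i$ of $c$ take the least element of the $i$th piece, and let $Z_\sigma$ be the set of these one or two integers. Suppose that a block $I$ avoids $Z_\sigma$ and the blocks of $\sigma$, and put $\tau=\sigma\cup\{I\}$. The elements of $I$ are $d$ consecutive pieces of $\sigma$, none of them numbered by an index of $c$. So the corresponding $d$ strands of $c$ have trivial labels and run parallel in one band. Delete all but one of them, and call the result $\bar c$. Deleting strands preserves being pure or cyclic, so $\bar c\in L_{k(\tau)}$. Since $\bar c^{\,\tau}=c^\sigma$, we get $\tau\in N_g$.

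Now let $W$ be a set of at most $s$ vertices of $N_g$. At most $2^s$ simplices $\sigma\in N_g$ are contained in $W$, and the empty simplex is one of them. Choose a block $I$ that avoids all their sets $Z_\sigma$ and all blocks in $W$. Then $\sigma\cup\{I\}\in N_g$ for each such $\sigma$, as required.

By Lemma~\ref{lem:conic}, the complexes $M_m$ and $N_g$ are $n$-connected. Lemmas~\ref{lem:old} and~\ref{lem:union} show that $|Q|$ is $n$-connected, and Lemma~\ref{lem:elementary} finishes the proof.
\end{proof}

\subsection{Finiteness of $H$ implies finiteness of $G$}
We use Brown's criterion for a constant filtration \cite[Theorems 2.2 and 3.2]{Bro87}. It says that a group is of type $F_n$ if it acts on an $(n-1)$-connected simplicial complex with finitely many orbits of simplices and with all simplex stabilizers of type $F_n$.

\begin{thm}\label{thm:if}
If $H$ is of type $F_n$, then so is $G$.
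\end{thm}

\begin{proof}
Let $X_m\subseteq|P|$ be the $G$-invariant subcomplex spanned by the vertices of height at most $m$. Distinct vertices of equal height are incomparable. So $X_{m+1}$ is obtained from $X_m$ by coning off the descending links of the vertices of height $m+1$. By Proposition~\ref{prop:links}, for all large $m$ the inclusion $X_m\subseteq X_{m+1}$ induces isomorphisms on $\pi_i$ for $i\leq n$. The union $|P|$ is contractible, so $X_m$ is $n$-connected for large $m$. Fix such an $m$.

If $[x]$ and $[x']$ have the same height, then $x'x^{-1}\in G$ takes $[x]$ to $[x']$. Also, only finitely many simplices of $X_m$ have a given least vertex, since there are finitely many forests with at most $m$ leaves. Hence $X_m$ has finitely many orbits of simplices, and the stabilizer of a simplex has finite index in that of its least vertex.

The stabilizer of a vertex $[x]$ of height $k$ is $xL_kx^{-1}\cong L_k$. This has the finite index subgroup $H^k\times PB_k$, and $PB_k$ is an iterated extension of the finitely generated free groups $U_j$. Type $F_n$ is preserved by extensions and by commensurability, so all simplex stabilizers are of type $F_n$. Brown's criterion applies.
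\end{proof}

\subsection{Quasi-retracts and the converse}
We use the following case of Alonso's theorem \cite[Theorem 8]{Alo94}. Let $G$ and $H$ be finitely generated groups with word metrics, and let $\iota\colon H\to G$ and $\rho\colon G\to H$ be Lipschitz maps with $\rho\circ\iota=\mathrm{id}_H$. If $G$ is of type $F_n$ with $n\geq2$, then so is $H$.

\begin{thm}\label{thm:onlyif}
If $G$ is of type $F_n$ with $n\geq1$, then so is $H$.
\end{thm}

\begin{proof}
Represent $x\in G$ by a diagram. Let $\Lambda(x)$ be the finite set of its labels, and let $\rho(x)$ be the label of the strand starting at the leftmost leaf of the upper forest. Neither is changed by expansion. Since labels multiply along strands,
\begin{equation}\label{eq:label}
\rho(xx')\in\rho(x)\Lambda(x')\qquad\text{for all }x,x'\in G.
\end{equation}
Let $\iota(h)\in L_r\leq G$ be the trivial braid with every label equal to $h$. Then $\iota$ is a homomorphism and $\rho\circ\iota=\mathrm{id}_H$.

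Take any finite symmetric generating set $S$ of $G$. By \eqref{eq:label}, the finite set $\bigcup_{x\in S}\Lambda(x)$ generates $\rho(G)=H$, and $\rho$ is $1$-Lipschitz for these generating sets. This settles $n=1$. The homomorphism $\iota$ is also Lipschitz, so Alonso's theorem settles $n\geq2$.
\end{proof}

Theorems~\ref{thm:if} and~\ref{thm:onlyif} together give the theorem of Skipper and Wu.

\begin{thm}\label{thm:main}
Let $d\geq 2$ and $r\geq 1$. Let $G$ be $bV_{d,r}(H)$ with $H\leq B_d$, or one of $bT_{d,r}(H)$ and $bF_{d,r}(H)$ with $H\leq PB_d$. For every $n\geq 1$, the group $G$ is of type $F_n$ if and only if $H$ is of type $F_n$.\qed
\end{thm}

\end{document}
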